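\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sol}{\mathfrak{S}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent(#1$^\circ$)}

\begin{document}

\title[The parabolic Signorini problem]{A Short Proof of the Optimal
  Regularity\\in the Parabolic Signorini Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary proof of the theorem of Danielli, Garofalo,
  Petrosyan, and To that solutions of the parabolic Signorini problem
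  with a bounded right-hand side are of class $H^{3/2,3/4}$. It rests on
  a linear differential inequality for the Weiss energy, and involves no
  frequency function, blowups, compactness, or penalization.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $Q_1^+=B_1^+\times(-1,0]$ be the unit parabolic half-cylinder in
$\R^n\times\R$, $n\geq2$, and let $Q_1'$ be its flat side, lying in
$\{x_n=0\}$. We are concerned with functions $v$ that satisfy
\begin{align}
  \label{eq:heat}
  \Delta v-\partial_tv=f&\quad\text{in }Q_1^+,\\
  \label{eq:sig}
  v\geq\phi,\quad \partial_{x_n}v\leq0,\quad
  (v-\phi)\,\partial_{x_n}v=0&\quad\text{on }Q_1'.
\end{align}
This is the local form of the \emph{parabolic Signorini problem} with
\emph{thin obstacle} $\phi=\phi(x',t)$, a model for diffusion through a
semipermeable membrane.

Weak solutions are known to have locally square integrable $D^2v$ and
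$\partial_tv$, and a H\"older continuous spatial gradient up to $Q_1'$,
see Arkhipova and Uraltseva \cite{AU}. The H\"older exponent cannot
exceed $1/2$, because $\Re(x_1+ix_n)^{3/2}$ is a solution with
$f=\phi=0$. That $1/2$ is attained was shown by Athanasopoulos and
Caffarelli \cite{AC} for stationary solutions, and by Danielli,
Garofalo, Petrosyan, and To \cite[Theorem~9.1]{DGPT} for
\eqref{eq:heat}--\eqref{eq:sig} with $f\in L_\infty$ and
$\phi\in H^{2,1}$.

The proof in \cite{DGPT} has three large parts. A truncated
Almgren--Poon frequency is shown to be monotone, by means of
penalization and weighted $W^{2,1}_2$ estimates. Homogeneous blowups are
then constructed. Finally, those of degree less than two are classified,
using Caffarelli's monotonicity formula and an eigenvalue problem in
slit domains. The purpose of this paper is to prove the same theorem
without any of these parts. The results of \cite{DGPT} on the free
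boundary are not considered here.

\subsection{Overview of the main results}
The main result is Theorem~\ref{thm:main}. It is
\cite[Theorem~9.1]{DGPT}, with the same estimate, except that $\nabla v$
is assumed only to be bounded and continuous rather than H\"older
continuous.

The point is to show that, after the obstacle is subtracted, the
solution decays like $r^{3/2}$ at a boundary point where it vanishes
together with its gradient. In self-similar variables centered at such a
point, with $r=e^{-s}$ and the solution divided by $r^{3/2}$, the heat
equation reads $\partial_sw=Lw$, where
$L=\Delta-y\cdot\nabla+\frac32$. Let $\|\cdot\|$ be the Gaussian $L_2$
norm on the half-space. We prove in Proposition~\ref{prop:key} that
\begin{equation}\label{eq:intro}
  \|\nabla w\|^2-\tfrac32\|w\|^2\geq-2\|Lw\|^2
  \qquad\text{whenever }w\geq0\text{ on }\{y_n=0\}.
\end{equation}
The left-hand side is the Weiss energy $W$. If we disregard the source
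term for a moment, then
\[
  \frac{d}{ds}\|w\|^2=-2W,\qquad \frac{dW}{ds}=-2\|Lw\|^2\leq W.
\]
Thus $e^{-s}W$ is nonincreasing. It tends to zero, because the solution
vanishes to first order. Hence $W\geq0$ and $\|w\|$ stays bounded, which
is the required decay. The source term adds only integrable errors, see
Theorem~\ref{thm:decay}.

\subsection{Related work}
The closest antecedent of \eqref{eq:intro} is Carducci's epiperimetric
inequality for negative energies in the elliptic problem \cite{Car}. Its
proof splits a function on the sphere into a $3/2$-homogeneous solution,
a multiple of $|x_n|$, and higher modes, a device due to Colombo,
Spolaor, and Velichkov \cite{CSV}. We take this splitting from those
papers. In \cite{Car} it serves to build a competitor, which rules out
homogeneous solutions of degree in $(1,3/2)$; the regularity is then
deduced from Almgren's formula and a blowup. Our observation is that in
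Gaussian space the splitting gives the pointwise-in-time inequality
\eqref{eq:intro}, and that this inequality can be integrated directly.

Parabolic monotonicity formulas of this type go back to Weiss
\cite{Wei}; for the Signorini problem see \cite[Section~13]{DGPT}. Shi
\cite{Shi} treated the problem as a constrained gradient flow of $W$ in
self-similar variables, as we do, and proved an epiperimetric inequality
by compactness. Her result gives the optimal regularity once an exponent
close to $1/2$ is known. Arya and Shi \cite{AS} obtain such an exponent
from a Carleman estimate and a blowup analysis, and also allow variable
coefficients. A different approach, through quasi-convexity and under
further assumptions on the data, is due to Athanasopoulos, Caffarelli,
and Milakis \cite{ACM}.

Our justification of the formula for $dW/ds$ is the chain rule argument
of Brezis \cite[Lemme~3.3]{Bre}. The initial cutoff and the final
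passage from decay to H\"older estimates are standard, and follow the
outline of \cite[Sections~4 and~9]{DGPT}. All of these steps are proved
below. The only results we quote are the three linear facts in
Section~\ref{sec:linear}.

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:not} contains the notation and the linear facts.
\item In Section~\ref{sec:class} we remove the obstacle and pass to the
  half-space.
\item In Section~\ref{sec:gauss} we prove \eqref{eq:intro}.
\item In Section~\ref{sec:weiss} we derive the decay of order $3/2$.
\item In Section~\ref{sec:opt} we state and prove the main theorem.
\end{itemize}

\section{Notation and preliminaries}\label{sec:not}

\subsection{Notation}
We write $x=(x',x_n)$, $\R^n_+=\{x_n>0\}$, and identify $\R^{n-1}$ with
the \emph{thin space} $\{x_n=0\}$. For $z=(x,t)$ we set
\[
  |z|_p=(|x|^2+|t|)^{1/2},\qquad Q_r(z)=B_r(x)\times(t-r^2,t],
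\]
and we omit $z$ when it is the origin. Note that $|z_1-z_2|_p$ is a
metric. The parts of $Q_r$ in $\{x_n>0\}$ and $\{x_n=0\}$ are $Q_r^+$
and $Q_r'$. The operators $\nabla$, $D^2$, $\Delta$ act in the space
variables. The letter $C$ stands for constants depending only on $n$.

\subsection{Parabolic functional classes}
We use the classes of \cite{DGPT}. The space $W^{2,1}_2$ consists of the
functions $u$ with $u,\nabla u,D^2u,\partial_tu\in L_2$, and
$\|u\|_{W^{1,0}_\infty}=\|u\|_{L_\infty}+\|\nabla u\|_{L_\infty}$. Put
\[
  [u]_{\ell,Q}=
  \sup_{z_1,z_2\in Q}\frac{|\nabla u(z_1)-\nabla u(z_2)|}{|z_1-z_2|_p^{\ell-1}}
  +\sup_{(x,t_1),(x,t_2)\in Q}\frac{|u(x,t_1)-u(x,t_2)|}{|t_1-t_2|^{\ell/2}}
\]
for $1<\ell\leq2$. Up to equivalence, the norm of $H^{\ell,\ell/2}(Q)$ is
$\|u\|_{W^{1,0}_\infty(Q)}+[u]_{\ell,Q}$. In particular, the $H^{2,1}$
norm of $\phi$ controls its $H^{3/2,3/4}$ norm and the $L_\infty$ norms
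of $D^2\phi$ and $\partial_t\phi$.

\subsection{Linear facts}\label{sec:linear}
Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. If $p_k$ is
the component of $p$ of degree $k$ in its Hermite expansion, then
$\int|\nabla p|^2d\gamma_n=\sum_kk\int p_k^2\,d\gamma_n$. Therefore
\begin{equation}\label{eq:hermite}
  \int|\nabla p|^2d\gamma_n\geq2\int p^2d\gamma_n
\end{equation}
for all $p\in W^1_2(\R^n,\gamma_n)$ orthogonal to $1,y_1,\dots,y_n$.

Next, if $h\in W^{2,1}_2(\R^n\times(t-\tau,t))$ has bounded support, is
continuous on the closed strip, and satisfies
$\partial_th-\Delta h\leq1$, then Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
  h(x,t)\leq(4\pi\tau)^{-n/2}\int_{\R^n}h(\xi,t-\tau)\,
  e^{-|x-\xi|^2/4\tau}d\xi+\tau.
\end{equation}

Lastly, we need the interior estimate for the heat equation (see
\cite[Chapter~IV]{LSU}): for $h\in W^{2,1}_2(Q_R)$,
\begin{equation}\label{eq:interior}
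  R^{-1/2}\|\nabla h\|_{L_\infty(Q_{R/2})}+[h]_{3/2,Q_{R/2}}
  \leq CR^{-3/2}\|h\|_{L_\infty(Q_R)}
  +CR^{1/2}\|\Delta h-\partial_th\|_{L_\infty(Q_R)}.
\end{equation}

\section{Classes of solutions}\label{sec:class}

\begin{definition}[Normalized solutions]
  We write $u\in\Sol$ if $u\in W^{2,1}_2(\R^n_+\times(-\infty,0))$, the
  functions $u$ and $\nabla u$ are continuous on
  $\overline{\R^n_+}\times(-\infty,0]$ and vanish outside $Q_1$, and
  \begin{align}
    \notag
    |u|\leq1,\quad|\Delta u-\partial_tu|\leq1&\quad\text{in }\{x_n>0\},\\
    \label{eq:sig0}
    u\geq0,\quad\partial_{x_n}u\leq0,\quad u\,\partial_{x_n}u=0
    &\quad\text{on }\{x_n=0\}.
  \end{align}
  For such $u$ we put
  \[
    Z(u)=\{(x',0,t)\mid t\leq0,\ u(x',0,t)=\partial_{x_n}u(x',0,t)=0\}.
  \]
\end{definition}

The set $Z(u)$ is closed and contains the point $(x,t)=(0,-1)$. Since
$u\geq0$ on the thin space, the full gradient $\nabla u$ vanishes on
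$Z(u)$.

\begin{lemma}[Reduction to zero obstacle]\label{lem:reduce}
  Let $\phi\in H^{2,1}(Q_1')$ and $f\in L_\infty(Q_1^+)$. Let
  $v\in W^{2,1}_2(Q_1^+)$ solve \eqref{eq:heat}--\eqref{eq:sig}, with
  $\nabla v$ bounded and continuous on $Q_1^+\cup Q_1'$, and set
  \[
    M=\|v\|_{W^{1,0}_\infty(Q_1^+)}+\|f\|_{L_\infty(Q_1^+)}
    +\|\phi\|_{H^{2,1}(Q_1')}.
  \]
  Then $M<\infty$, and $v=\phi+CMu$ in $Q_{1/2}^+\cup Q_{1/2}'$ for some
  $u\in\Sol$.
\end{lemma}

\begin{proof}
  The functions $v(\cdot,t)$ are uniformly Lipschitz, and they depend
  continuously on $t\in[-1,0]$ in $L_2(B_1^+)$ because
  $\partial_tv\in L_2$. Hence $v$ is bounded and continuous. We may
  assume $M>0$. Fix $\psi\in C^\infty_0(B_1\times(-1,1))$, nonnegative,
  even in $x_n$, and equal to $1$ on $Q_{1/2}$. The function
  $\psi(v-\phi)$, extended by zero, satisfies \eqref{eq:sig0}, since
  $\partial_{x_n}\psi=0$ on the thin space. Applying $\Delta-\partial_t$
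  to it gives
  \[
    \psi(f-\Delta\phi+\partial_t\phi)+2\nabla\psi\cdot\nabla(v-\phi)
    +(v-\phi)(\Delta\psi-\partial_t\psi),
  \]
  which is bounded by $CM$. So we can take $u=\psi(v-\phi)/(CM)$.
\end{proof}

\section{An estimate in Gaussian spaces}\label{sec:gauss}

Let $\gamma$ be the probability measure on $\R^n_+$ with density
$\rho(y)=2(2\pi)^{-n/2}e^{-|y|^2/2}$, and let $\langle\cdot,\cdot\rangle$
and $\|\cdot\|$ be the inner product and norm of $L_2(\gamma)$. Denote by
$\X$ the space of $a\in C^1(\overline{\R^n_+})$ such that $a$ and
$\nabla a$ grow at most polynomially and $D^2a\in L_2(\gamma)$. For
$a,b\in\X$ define
\[
  La=\Delta a-y\cdot\nabla a+\tfrac32a,\qquad
  E(a,b)=\langle\nabla a,\nabla b\rangle-\tfrac32\langle a,b\rangle,
  \qquad E(a)=E(a,a).
\]
Integration by parts yields
\begin{equation}\label{eq:green}
  E(a,b)=-\langle La,b\rangle-\int_{\R^{n-1}}b\,\partial_{y_n}a\,\rho\,dy'.
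\end{equation}

\begin{proposition}[Lower bound for the energy]\label{prop:key}
  If $w\in\X$ and $w\geq0$ on $\R^{n-1}$, then
  \[
    E(w)\geq-2\|Lw\|^2.
  \]
\end{proposition}

\begin{proof}
  \step1 For a unit vector $\omega\in\R^{n-1}$ let
  $U_\omega=\Re(y'\cdot\omega+iy_n)^{3/2}\in\X$, the argument being taken
  in $[0,\pi]$. This function is harmonic and $3/2$-homogeneous, so
  $LU_\omega=0$. On $\R^{n-1}$ we have $\partial_{y_n}U_\omega\leq0$ and
  $U_\omega\partial_{y_n}U_\omega=0$. By \eqref{eq:green},
  \begin{equation}\label{eq:U}
    E(U_\omega)=0,\qquad
    E(U_\omega,b)\geq0\quad\text{if }b\in\X,\ b\geq0\text{ on }\R^{n-1}.
  \end{equation}
  Moreover, for $j<n$, integration by parts in $y_j$ gives
  \[
    \langle U_\omega,y_j\rangle=\langle\partial_{y_j}U_\omega,1\rangle
    =\beta\omega_j,\qquad
    \beta=\frac32\int\Re(y_1+iy_n)^{1/2}d\gamma>0.
  \]

  \step2 We can therefore choose $c\geq0$ and $\omega$ so that
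  $w-cU_\omega$ is orthogonal to $y_1,\dots,y_{n-1}$. The function $y_n$
  is orthogonal to these too, while $\langle y_n,1\rangle>0$. Hence there
  is a multiple $q$ of $y_n$ such that
  \[
    p=w-q-cU_\omega\quad\text{is orthogonal to }1,y_1,\dots,y_{n-1}.
  \]
  The even extension of $p$ to $\R^n$ is also orthogonal to $y_n$, so
  $E(p)\geq0$ by \eqref{eq:hermite}. Since $w-q=w\geq0$ on $\R^{n-1}$,
  \eqref{eq:U} shows that
  \[
    E(w-q)=E(p)+2cE(U_\omega,w-q)-c^2E(U_\omega)\geq0.
  \]

  \step3 As $q=0$ on $\R^{n-1}$ and $Lq=\frac12q$, formula
  \eqref{eq:green} gives $E(w,q)=-\langle Lw,q\rangle$ and
  $E(q)=-\frac12\|q\|^2$. Consequently,
  \[
    0\leq E(w-q)=E(w)+2\langle Lw,q\rangle-\tfrac12\|q\|^2
    \leq E(w)+2\|Lw\|^2.\qedhere
  \]
\end{proof}

\begin{remark}
  Equality holds for $w=-y_n$ and for $w=U_\omega$, which are solutions
  of the Signorini problem of degrees $1$ and $3/2$.
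\end{remark}

\section{The Weiss energy and the decay of solutions}\label{sec:weiss}

Throughout this section $u\in\Sol$ and $(x_0,t_0)\in Z(u)$. For
$y\in\overline{\R^n_+}$ and $s\geq0$ define
\begin{gather*}
  w(y,s)=e^{3s/2}\,u\big(x_0+e^{-s}y,\ t_0-\tfrac12e^{-2s}\big),\\
  H(s)=\|w(s)\|^2,\qquad W(s)=E(w(s)),
\end{gather*}
where $w(s)=w(\cdot,s)$. On bounded intervals of $s$, the function $w$
has bounded support and is of class $W^{2,1}_2$. Hence $w(s)\in\X$ for
a.e.\ $s$, and $\partial_sw$ and $Lw$ belong to
$L_{2,\loc}([0,\infty);L_2(\gamma))$. The functions $H$ and $W$ are
continuous, each $w(s)$ satisfies the conditions \eqref{eq:sig0}, and a
direct computation shows that
\begin{equation}\label{eq:w}
  \partial_sw=Lw-g,\qquad |g|\leq e^{-s/2}.
\end{equation}

\begin{lemma}[Differentiation formulas]\label{lem:diff}
  The functions $H$ and $W$ are locally absolutely continuous on
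  $[0,\infty)$, and for a.e.\ $s$
  \[
    H'=-2W-2\langle g,w\rangle,\qquad
    W'=-2\|Lw\|^2+2\langle g,Lw\rangle.
  \]
\end{lemma}

\begin{proof}
  We have $H'=2\langle w,\partial_sw\rangle$, and
  $\langle Lw,w\rangle=-W$ by \eqref{eq:green} and \eqref{eq:sig0}. This
  gives the first formula.

  For the second, let $a,b\in\X$ both satisfy \eqref{eq:sig0}. Then
  $(b-a)\partial_{y_n}a=b\,\partial_{y_n}a\leq0$ on $\R^{n-1}$, so by
  \eqref{eq:green}
  \[
    E(b)-E(a)=2E(a,b-a)+E(b-a)\geq-2\langle La,b-a\rangle-\tfrac32\|b-a\|^2.
  \]
  Interchanging $a$ and $b$, we also get
  \[
    E(b)-E(a)\leq-2\langle Lb,b-a\rangle+\tfrac32\|b-a\|^2.
  \]
  Take $a=w(s)$, $b=w(s+\delta)$, and divide by $\delta>0$. As
  $\delta\to0$ we have $(b-a)/\delta\to\partial_sw$ and $Lb\to Lw$ in
  $L_{2,\loc}([0,\infty);L_2(\gamma))$. So both bounds, and with them the
  difference quotients of $W$, converge in $L_{1,\loc}([0,\infty))$ to
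  $-2\langle Lw,\partial_sw\rangle$. It remains to use \eqref{eq:w}.
\end{proof}

\begin{theorem}[Decay of order $3/2$]\label{thm:decay}
  For all $s\geq0$ we have $W(s)\geq-2e^{-s/2}$ and $H(s)\leq49$. In
  particular,
  \begin{equation}\label{eq:decay}
    \Big(\int_{\R^n_+}u\big(x_0+ry,\,t_0-\tfrac12r^2\big)^2d\gamma(y)\Big)^{1/2}
    \leq7r^{3/2},\qquad 0<r\leq1.
  \end{equation}
\end{theorem}

\begin{proof}
  \step1 We claim that $e^{-s}W(s)\to0$ as $s\to\infty$. The functions $u$
  and $\nabla u$ are bounded, continuous, and zero at $(x_0,t_0)$. By
  dominated convergence,
  \[
    e^{-3s}H\to0,\qquad e^{-s}\|\nabla w\|^2\to0.
  \]
  Lemma~\ref{lem:diff} and \eqref{eq:w} then give
  \[
    \big|(e^{-3s}H)'\big|
    =2e^{-3s}\big|\|\nabla w\|^2+\langle g,w\rangle\big|
    \leq2e^{-2s}\big(e^{-s}\|\nabla w\|^2+(e^{-3s}H)^{1/2}\big)=o(e^{-2s}).
  \]
  Integrating over $(s,\infty)$, we find $e^{-s}H\to0$. The claim follows,
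  as $W=\|\nabla w\|^2-\frac32H$.

  \step2 Write $\epsilon=e^{-s/2}\leq1$. Since
  $2\langle g,Lw\rangle\leq\epsilon(\|Lw\|^2+1)$, Lemma~\ref{lem:diff} and
  Proposition~\ref{prop:key} imply
  \[
    W'\leq-(2-\epsilon)\|Lw\|^2+\epsilon
    \leq\big(1-\tfrac\epsilon2\big)W+\epsilon.
  \]
  With the integrating factor $\mu(s)=\exp(-s-e^{-s/2})$, which lies
  between $e^{-s-1}$ and $e^{-s}$, this becomes
  $(\mu W)'\leq\epsilon\mu\leq e^{-3s/2}$. By (1$^\circ$), $\mu W\to0$ at
  infinity. Hence $\mu W\geq-\frac23e^{-3s/2}$, and so
  $W\geq-\frac{2e}3\epsilon\geq-2\epsilon$.

  \step3 Finally,
  \[
    H'\leq4\epsilon+2\epsilon H^{1/2}\leq\epsilon(H+5).
  \]
  As $H(0)\leq1$ and $\int_0^\infty\epsilon\,ds=2$, we conclude that
  $H+5\leq6e^2<49$.
\end{proof}

\section{Optimal regularity of solutions}\label{sec:opt}

\begin{theorem}[Optimal regularity]\label{thm:main}
  Let $\phi\in H^{2,1}(Q_1')$ and $f\in L_\infty(Q_1^+)$. Suppose that
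  $v\in W^{2,1}_2(Q_1^+)$ solves \eqref{eq:heat}--\eqref{eq:sig}, and
  that $\nabla v$ is bounded and continuous on $Q_1^+\cup Q_1'$. Then
  $v\in H^{3/2,3/4}(Q_{1/2}^+\cup Q_{1/2}')$, and
  \[
    \|v\|_{H^{3/2,3/4}(Q_{1/2}^+\cup Q_{1/2}')}\leq
    C\big(\|v\|_{W^{1,0}_\infty(Q_1^+)}+\|f\|_{L_\infty(Q_1^+)}
    +\|\phi\|_{H^{2,1}(Q_1')}\big),
  \]
  where $C$ depends only on $n$.
\end{theorem}

We first turn \eqref{eq:decay} into a pointwise bound, valid both before
and after the time $t_0$.

\begin{lemma}[Growth estimate]\label{lem:growth}
  Let $u\in\Sol$ and $z_0=(x_0,t_0)\in Z(u)$. Then
  \[
    |u(z)|\leq C|z-z_0|_p^{3/2}\qquad
    \text{for all }z=(x,t)\in\overline{\R^n_+}\times(-\infty,0].
  \]
\end{lemma}

\begin{proof}
  Put $r=2|z-z_0|_p$. Since $|u|\leq1$, we may assume $0<r\leq1$. Extend
  $u$ evenly in $x_n$, and for $\delta>0$ let
  $h=(u^2+\delta^2)^{1/2}-\delta$. In $\{x_n>0\}$ this function is of
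  class $W^{2,1}_2$, as $\nabla u$ is bounded, and
  $\partial_th-\Delta h\leq1$ by convexity. Because
  $u\,\partial_{x_n}u=0$, we have $\partial_{x_n}h=0$ on the thin space,
  so both properties hold across it. Thus $h$ satisfies
  \eqref{eq:duhamel}, and letting $\delta\to0$, so does $|u|$.

  We use this with $t-\tau=t_0-\frac12r^2$, so that
  $\frac14r^2\leq\tau\leq\frac34r^2$. Substituting $\xi=x_0+ry$ and
  $x=x_0+ra$, where $|a|\leq\frac12$, we obtain
  \[
    |u(z)|\leq C\int_{\R^n}\big|u\big(x_0+ry,\,t_0-\tfrac12r^2\big)\big|\,
    e^{-|y-a|^2/3}dy+r^2.
  \]
  By the Cauchy--Schwarz inequality and \eqref{eq:decay}, the integral is
  at most
  \[
    Cr^{3/2}\Big(\int_{\R^n}e^{\frac12|y|^2-\frac23|y-a|^2}dy\Big)^{1/2}
    \leq Cr^{3/2}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $P=Q_{1/2}^+\cup Q_{1/2}'$. By Lemma~\ref{lem:reduce}, it suffices to
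  show that $\|u\|_{H^{3/2,3/4}(P)}\leq C$ for $u\in\Sol$. Let $d(z)$ be
  the parabolic distance from $z$ to $Z(u)$. Then $d\leq2$ on $P$, and
  $|u|\leq Cd^{3/2}$ everywhere by Lemma~\ref{lem:growth}.

  \step1 Let $z\in P$ with $d=d(z)>0$. The cylinder $Q=Q_{d/2}(z)$ does
  not meet $Z(u)$, and $|u|\leq Cd^{3/2}$ in $Q\cap\{x_n\geq0\}$. The set
  $Q\cap\{x_n=0\}$, if not empty, is connected and is covered by the
  disjoint relatively open sets $\{u>0\}$ and $\{\partial_{x_n}u<0\}$. So
  either $\partial_{x_n}u$ or $u$ vanishes identically on it. Extend $u$ to
  $Q$ by even reflection in the first case and by odd reflection in the
  second; this is possible because the center of $Q$ has $x_n\geq0$. The
  extension belongs to $W^{2,1}_2(Q)$, and satisfies $|u|\leq Cd^{3/2}$
  and $|\Delta u-\partial_tu|\leq1$ in $Q$. By \eqref{eq:interior},
  \begin{equation}\label{eq:local}
    |\nabla u(z)|\leq Cd(z)^{1/2},\qquad
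    [u]_{3/2,\,Q_{d/4}(z)\cap P}\leq C.
  \end{equation}
  The first bound is also true when $d(z)=0$. In particular,
  $\|u\|_{W^{1,0}_\infty(P)}\leq C$.

  \step2 Let $z_1,z_2\in P$ with $t_2\leq t_1$, and put
  $\delta=|z_1-z_2|_p$. If $\delta<d(z_1)/4$, then
  $z_2\in Q_{d(z_1)/4}(z_1)$, and the second bound in \eqref{eq:local}
  controls the quotients in $[u]_{3/2,P}$ for this pair. Otherwise
  $d(z_1),d(z_2)\leq5\delta$, whence
  \[
    |\nabla u(z_1)|+|\nabla u(z_2)|\leq C\delta^{1/2},\qquad
    |u(z_1)|+|u(z_2)|\leq C\delta^{3/2},
  \]
  and the quotients are again at most $C$. Thus $[u]_{3/2,P}\leq C$, and
  the theorem is proved.
\end{proof}

\end{document}
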